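\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Markov chains of bounded size for processes with arbitrarily long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that any stationary symbolic process, such as the one produced by
chaotic advection in a meandering jet, is described at all time scales by a
first order Markov chain on history-dependent states whose number depends only
on the accuracy $\eps$ and on the number of symbols. The chain reproduces the
distribution of the occupation fractions over windows of every length, as well
as the lag-averaged correlations. For the former, a state entropy of order
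$\eps^{-2}$ bits is always sufficient and, in the worst case, necessary.
\end{abstract}

\section{Introduction}

Tracers in geophysical flows are trapped and released on widely different time
scales. A Markov chain on a few regions of the flow therefore tends to lose the
slow part of the transport (Cencini et al.\ 1999). Lacorata, Pasmanter and
Vulpiani (2001) found numerically that, for a meandering jet with two
characteristic times, four states are enough if they record the gyre visited
last. They expected that further characteristic times would call for further
states.

Similar ideas have since been developed in molecular kinetics. Conditioning on
the set visited last gives exact fluxes and mean passage times (Su\'arez et
al.\ 2016, Aristoff et al.\ 2026), but not their distributions. Error bounds at
all times are known for reversible dynamics, in terms of its spectral
properties (Sarich et al.\ 2010, Fornace and Lindsey 2025). Markov renewal
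models are arbitrarily accurate on finite time intervals if the dynamics
equilibrates inside each cell (Aristoff et al.\ 2023). As for the number of
states, sharp counts exist for reversible chains with two prescribed modes
(Aznagulov 2026), while the growth of predictive models with the accuracy
depends on the process (Marzen and Crutchfield 2017). For arbitrary sequences,
Rosenberg et al.\ (2004) match frequencies and one-step transitions. We know of
no earlier bound on the number of states that holds for every process and for
all time scales at once.

In this Note we prove such a bound, assuming only stationarity. Mixing,
reversibility and separation of scales are not needed, and at fixed accuracy
the bound depends neither on the number of characteristic times nor on their
ratios. We also prove that the entropy of our states has the optimal order of
magnitude.

Several ingredients are familiar. Cascades of exponential filters are a standard
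way of storing the past (MacDonald 1978, de Vries and Principe 1992), also with
coarsely discretized variables (Benna and Fusi 2016). Markov processes that
mimic recursively updated functionals appear in Brunick and Shreve (2013).
Counting scales by a loss of variance underlies the fluctuation bounds for
ergodic averages (Jones et al.\ 1996) and the weak regularity lemma for graphs
(Frieze and Kannan 1999).

\section{Transport in a meandering jet and its Markov description}

The model we have in mind has the stream function
\[
\Psi=-\tanh\left\{k\,\frac{y-B(t)\cos kx}{\sqrt{1+B(t)^2k^2\sin^2kx}}\right\}+cy ,
\]
with $B(t)$ periodic. Divide the flow into $K$ cells and record, once per
period, the cell $X_t$ occupied by a particle. Any invariant probability
distribution of the particles, with or without noise, makes
$(X_t)_{t\in\mathbb Z}$ a stationary sequence. This is the only property we use,
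so from now on $X$ is an arbitrary stationary sequence on $K$ symbols.

A \emph{refinement} of $X$ is a sequence $Z$ with finitely many values, jointly
stationary with $X$, such that $X_t=\chi(Z_t)$ for some map $\chi$. Its
\emph{fitted chain} $\hat Z$ is the stationary Markov chain with probability
vector and transition matrix
\[
P_a=\Prob(Z_0=a),\qquad W_{ab}=\Prob(Z_1=b\mid Z_0=a).
\]
The last-gyre model is of this kind. Hats denote quantities computed from the
fitted chain, $N$ is the number of states, and $H=-\sum_aP_a\log_2P_a$ is their
entropy. We compare $X$ and $\hat X=\chi(\hat Z)$ through the occupation
fractions
\[
A_n^i=\frac1n\sum_{t=1}^n\mathbf 1\{X_{-t}=i\}.
\]
Time averages of a bounded observable, such as the zonal displacement per
period, are covered by cutting its range into cells. We write $\|\cdot\|$ for
the $L^2$ norm and $\mathcal W$ for the Wasserstein-1 distance between the laws
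of two random variables.

Storing a fixed number $L$ of past symbols does not work. Toss a coin whose
bias switches between $1/4$ and $3/4$ with probability $p$ per step. In the
fitted chain of order $L$ each next symbol has probability at least $1/4$.
Hence $\hat A_n$ is close to $1/2$ beyond a time $n_0(L)$ independent of $p$.
For $n_0\ll n\ll1/p$, however, $A_n$ is close to $1/4$ or $3/4$. A different
choice of states always works.

\begin{theorem}\label{upper}
There is an absolute constant $C$ with the following property. For every
$0<\eps\le1$, every stationary sequence $X$ on $K$ symbols has a refinement with
\begin{equation}\label{size}
H\le CK\eps^{-2},\qquad \log N\le CK\eps^{-2}\log(2/\eps),
\end{equation}
such that, in any coupling with the fitted chain for which $Z_0=\hat Z_0$,
\begin{equation}\label{main}
\|A_n^i-\hat A_n^i\|\le\eps\qquad\text{for all cells $i$ and all $n\ge1$.}
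\end{equation}
In particular $\sup_n\mathcal W(A_n^i,\hat A_n^i)\le\eps$. The state $Z_t$ is
computed from $(X_r)_{r\le t}$ and independent random numbers. If no single
history $(X_r)_{r\le0}$ has positive probability, $Z_t$ can be taken to be a
function of $(X_r)_{r\le t}$ alone.
\end{theorem}

In the last case the states form an ordinary partition of the space of
histories. The next result shows that no Markov model, fitted or not, can do
with an entropy of smaller order.

\begin{theorem}\label{lower}
For every $0<\eps\le1/16$ there is a mixing stationary sequence
$X_t\in\{0,1\}$ with the following property. Let $Z$ be any stationary finite
Markov chain and $F$ any function from its states to $[0,1]$. If
$\mathcal W\big(A_n^1,\frac1n\sum_{t=1}^nF(Z_{-t})\big)\le\eps$ for all $n$, then
\[
\log_2N\ge H>\frac1{32}\left\lfloor\frac1{16\eps}\right\rfloor^2 .
\]
\end{theorem}

Theorem~\ref{upper} is proved in Section~3 and applied to correlation functions
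in Section~4. Theorem~\ref{lower} is proved in Section~5.

\section{Choice of the states}

We attach to each cell a row of registers, each holding a rounded moving
average of the previous one. The averaging times are chosen so that every
register removes a definite amount of variance, which limits their number. The
rounding is unbiased, and this property passes to the fitted chain.

Fix a cell $i$, put $f_t=\mathbf 1\{X_t=i\}$ and $\gamma=\eps/60$, and drop the
index $i$.

\paragraph{Filters.}
A bounded stationary sequence $Y$ has a spectral measure $\mu_Y$ on
$(-\pi,\pi]$; we do not subtract the mean. Its component at $\theta=0$ is its
infinite time average $\bar Y$. We identify a filter $p$ with its transfer
function, so that $\|pY\|^2=\int|p|^2d\mu_Y$. The unit delay is
$z=e^{-\mathrm i\theta}$, and we put $w=z^{-1}-1$.

For real $s\ge1$ let $a=1/s$, $b=s(s-1)$ and
\[
g_s=\sum_{r\ge1}a(1-a)^{r-1}z^r=\frac1{1+sw}.
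\]
This filter averages over a geometric delay with mean $s$ and variance $b$.
Since $2\operatorname{Re}w=-|w|^2$,
\begin{equation}\label{g}
|g_s|^2=\frac1{1+b|w|^2},\quad 1-|g_s|^2=(1-a)|1-g_s|^2,\quad
s\!\int|g_s|^2\frac{d\theta}{2\pi}=\frac1{2-a}\le1 .
\end{equation}
The variance removed by the filter is
\[
\Lambda(s,Y)=\|Y\|^2-\|g_sY\|^2=(1-a)\|Y-g_sY\|^2 .
\]
It is continuous and nondecreasing in $s$, vanishes at $s=1$, and tends to
$\|Y-\bar Y\|^2$ as $s\to\infty$.

\paragraph{Registers.}
Start from $U^0=f$, $s_0=1$ and $h_0=1$. Suppose that a stationary sequence
$U^{j-1}$ with values in $h_{j-1}\mathbb Z\cap[0,1]$ has been defined. Let
\[
s_j=\min\{s\ge s_{j-1}:\ \Lambda(s,U^{j-1})\ge\gamma^2\}.
\]
If there is no such $s$, stop and put $m=j-1$. Otherwise $s_j>1$. Define
$a_j,b_j$ as above, and put $\Lambda_j=\Lambda(s_j,U^{j-1})$ and
$d_j=\gamma/\sqrt{1-a_j}$. Since $\gamma^2\le\Lambda_j\le1-a_j$, we have
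$\gamma\le d_j\le1$. Let $h_j$ be the power of $1/2$ in $(d_j/8,d_j/4]$. The
$d_j$ are nonincreasing, so $h_{j-1}$ is a multiple of $h_j$. The next register
obeys
\begin{equation}\label{update}
U^j_t=h_j\left\lfloor\frac{(1-a_j)U^j_{t-1}+a_jU^{j-1}_{t-1}}{h_j}+\zeta^j_t\right\rfloor ,
\end{equation}
where the $\zeta^j_t$ are uniform on $[0,1)$, independent of each other and of
$X$.

Equation (\ref{update}) has a stationary solution in $h_j\mathbb Z\cap[0,1]$
which is a function of the past inputs. Indeed, the rule is monotone in
$U^j_{t-1}$, and the solutions started from $0$ and from $1$ at time $-M$ differ
at time $0$ by $(1-a_j)^M$ in the mean. They therefore coalesce as $M\to\infty$,
as in Propp and Wilson (1996).

Define the rounding errors and the differences
\begin{equation}\label{xi}
\xi^j_t=U^j_t-(1-a_j)U^j_{t-1}-a_jU^{j-1}_{t-1},\qquad D_j=U^{j-1}-U^j ,
\end{equation}
and let $q_j=\|\xi^j\|^2$. Given the whole of $X$ and all the random numbers
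before time $t$, the $\xi^j_t$ are independent with mean zero. Thus the $\xi^j$
are white noises, orthogonal to one another at all lags and to every function
of $X$. Solving (\ref{xi}) gives the orthogonal decomposition
\begin{equation}\label{eta}
U^j=g_{s_j}U^{j-1}+\eta^j,\qquad \eta^j=s_jz^{-1}g_{s_j}\xi^j,\qquad
\|\eta^j\|^2\le s_jq_j .
\end{equation}

\begin{lemma}\label{reg}
For every $j$, $\ (1-a_j)\|D_j\|^2\le2\gamma^2$ and $s_jq_j\le\gamma^2/2$.
The construction stops at some $m\le1/(2\gamma^2)$, and
$\|U^m-\bar f\|\le\gamma$.
\end{lemma}

\begin{proof}
Random rounding has the least variance among integer variables with a given
mean. In units of $h_j$, the increment in (\ref{update}) has mean $a_jD_j/h_j$,
where $D_j/h_j$ is an integer. Comparison with a binomial variable with
$|D_j|/h_j$ trials gives $q_j\le h_ja_j(1-a_j)\|D_j\|$. Put
$\Gamma_j=(1-a_j)\|D_j\|^2$. By the choice of $h_j$ and by (\ref{eta}),
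\[
s_jq_j\le\tfrac14\gamma\sqrt{\Gamma_j},\qquad \Gamma_j\le\Lambda_j+s_jq_j .
\]
The first two claims follow from these inequalities if
$\Lambda_j\le3\gamma^2/2$, which we prove by induction.

If $s_j>s_{j-1}$, then $\Lambda_j=\gamma^2$ by continuity. Otherwise let $r$ be
the first index with $s_r=s_j=:s$, so that $1\le r<j$ and $\Lambda_r=\gamma^2$.
There is an orthogonal decomposition
\[
U^{j-1}=g_s^{\,j-r}U^{r-1}+\sum_{l=r}^{j-1}g_s^{\,j-1-l}\eta^l .
\]
The first term contributes at most $\Lambda_r$ to $\Lambda_j$, because
$|g_s|\le1$. By induction the spectral measure of each $\eta^l$ is at most
$\frac12\gamma^2s|g_s|^2\,d\theta/2\pi$. Moreover
$\sum_l(1-|g_s|^2)|g_s|^{2(j-1-l)}\le1$. By (\ref{g}) the remaining terms
contribute at most $\gamma^2/2$, as required.

It follows that
\[
\|U^j\|^2=\|U^{j-1}\|^2-\Lambda_j+\|\eta^j\|^2\le\|U^{j-1}\|^2-\gamma^2/2 .
\]
All the $U^j$ have the same mean and $\Var f\le1/4$, so $m\le1/(2\gamma^2)$.
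Finally, $\bar U^m=\bar f$ by (\ref{eta}), and the stopping rule with
$s\to\infty$ gives the last claim.
\end{proof}

\paragraph{The states and their entropy.}
Let $V$ be $\bar f$ rounded down to a multiple of $\gamma$. It is a function of
the past of $X$ and does not change in time; if $X$ is ergodic it is a constant.
The state $Z_t$ consists of $X_t$ and, for each cell, of
$(V,U^1_t,\dots,U^m_t)$.

Each register takes at most $1+8/\gamma$ values, which gives the bound on $N$ in
(\ref{size}). The registers are determined by $X_t$ and the integers $D_j/h_j$,
whose mean squares are at most $128$ by Lemma~\ref{reg}. An integer variable of
variance $\sigma^2$ has entropy at most $\frac12\log_2[2\pi e(\sigma^2+1/12)]$
(Cover and Thomas 2006), here less than $6$ bits. Hence
\[
H\le\log_2K+K\big[3\gamma^{-2}+\log_2(1+1/\gamma)\big],
\]
and (\ref{size}) is proved.

\paragraph{What the fitted chain inherits.}
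Put $\phi_0=1$, $\phi_j=g_{s_1}\cdots g_{s_j}$ and $\rho_j=|\phi_j|^2$. For
$1\le j\le m$ let
\begin{equation}\label{Delta}
\Delta_j=\rho_{j-1}-\rho_j=b_j|w|^2\rho_j=(1-a_j)|\phi_{j-1}-\phi_j|^2 ,
\end{equation}
and let $\Delta_{m+1}=\rho_m\mathbf 1\{\theta\ne0\}$. Since $f$ and the
registers are functions of the state, (\ref{xi}) defines $\xi^j$ along the
fitted chain as well. In both processes, solving (\ref{xi}) gives
\begin{equation}\label{split}
U^j=\phi_jf+e^j,\qquad e^j=\sum_{r=1}^js_rz^{-1}g_{s_r}\cdots g_{s_j}\,\xi^r .
\end{equation}

\begin{lemma}\label{inherit}
The noises $\xi^j$ have the same covariances in the actual process and in the
fitted chain. In both, $\|e^m\|\le\gamma$, $\ \|\phi_mf-V\|\le3\gamma$, and
\begin{equation}\label{bands}
\int\Delta_j\,d\mu_f\le9\gamma^2\qquad(1\le j\le m+1).
\end{equation}
\end{lemma}

\begin{proof}
The variable $\xi^j_t$ is a function of $(Z_{t-1},Z_t)$, and
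$\E[\xi^j_t\mid Z_{t-1}]=0$. Two consecutive states have the same law in the
fitted chain. So the equal-time covariances agree and, by the Markov property,
$\hat\xi^j_t$ has mean zero given all the earlier states. The covariances at
nonzero lags thus vanish in both processes. Consequently every linear
combination of the $e^j$ has the same norm in both.

In the actual process the $e^j$ are orthogonal to functions of $X$. Therefore
$\|e^{j-1}-e^j\|\le\|D_j\|$ and $\|e^m\|\le\|U^m-\bar f\|\le\gamma$. The norms
$\|D_j\|$ and $\|U^m-V\|\le2\gamma$ depend only on the law of one state. In
both processes, then,
\[
\|(\phi_{j-1}-\phi_j)f\|\le2\|D_j\|,\qquad\|\phi_mf-V\|\le3\gamma .
\]
The first bound and Lemma~\ref{reg} give (\ref{bands}) for $j\le m$. The second
gives it for $j=m+1$, because $V$ is constant in time in both processes.
\end{proof}

\paragraph{Reading the occupation fractions from the state.}
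Let $n_l=s_1+\dots+s_l$ and $S_l=s_1U_0^1+\dots+s_lU_0^l$, with $n_0=S_0=0$. For
an integer $n\ge1$ define a function $G_n$ of the state at time $0$ by
\[
nG_n=\begin{cases}S_l+(n-n_l)U_0^{l+1},& n_l<n\le n_{l+1},\quad l<m,\\
S_m+(n-n_m)U_0^m,& n>n_m .\end{cases}
\]
In the second case we set $l=m$. In the first,
$nG_n=(1-\alpha)S_l+\alpha S_{l+1}$ with $\alpha=(n-n_l)/s_{l+1}$.

\begin{lemma}\label{read}
In both processes, $\|A_n-G_n\|\le28\gamma$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By (\ref{split}), $A_n-G_n$ is the sum of a filtered signal $Rf$ and a noise
term. We shall use the identity $s_j\phi_j=(\phi_{j-1}-\phi_j)/w$.

\emph{The noise.} By the same telescoping identity, $\xi^r$ enters $S_l$ through
the filter $s_r(1-g_{s_r}\cdots g_{s_l})/(1-z)$. Its coefficients are
$s_r\Prob(T>t)$, $t\ge0$, where $T$ is a sum of independent geometric delays
with $\E T\le n_l$. The noise in $S_l$ therefore has variance at most
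$\sum_{r\le l}s_r^2q_rn_l\le\gamma^2n_l^2/2$. Together with $\|e^m\|\le\gamma$,
this bounds the noise in $G_n$ by $\gamma$.

\emph{The filter $R$.} It is a difference of two averages of delays, so
$|R|\le2$ and $R=0$ at $\theta=0$. The transfer function of $A_n$ is
$(1-z^n)/(nw)$. For $l=m$ this gives
\begin{equation}\label{Rm}
|R|\le\frac2{n|w|}+|\phi_m| .
\end{equation}
For $l<m$ it gives $R=(\E z^\tau-z^n)/(nw)$. Here $\tau$ is the sum of
independent geometric delays with means $s_1,\dots,s_l$, to which one with mean
$s=s_{l+1}$ is added with probability $\alpha$. Thus $\E\tau=n$ and
\[
\Var\tau=\sum_{j\le l}b_j+\alpha b_{l+1}+(n-n_l)(n_{l+1}-n).
\]
The first two terms add up to at most $n(s-1)$, since the $s_j$ are
nondecreasing. The last is at most $2n(s-1)$. For $s\ge2$ this holds because it
is at most $ns$. For $s<2$, note that $n\ge l+1$, so that
$n_{l+1}-n\le n(s-1)$, while $n-n_l<2$. Now
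$|\E z^{\tau-n}-1|\le\frac12\theta^2\Var\tau$ and $|\theta|\le\pi|w|/2$. Since
$3\pi^2/8<4$,
\begin{equation}\label{Rl}
|R|\le\min\Big\{4\sqrt{b_{l+1}}\,|w|,\ 2,\ \frac2{n|w|}\Big\}.
\end{equation}

\emph{Frequencies with $\rho_l\ge1/2$.} Here $|R|^2\le40\Delta_{l+1}$. For $l=m$
this follows from $|R|\le2$. For $l<m$ put $y=b_{l+1}|w|^2$. Then
$\Delta_{l+1}\ge y/[2(1+y)]$, while $|R|^2\le\min\{16y,4\}\le20y/(1+y)$.

\emph{Frequencies with $\rho_l<1/2$.} Here $l\ge1$ and $\theta\neq0$. Put
$\sigma_j^2=b_1+\dots+b_j$. Summing (\ref{Delta}) and inserting
$\rho_j=\rho_l+\Delta_{j+1}+\dots+\Delta_l$, we find
\[
\frac1{2|w|^2}<\frac{1-\rho_l}{|w|^2}=\sum_{j\le l}b_j\rho_j
=\sigma_l^2\rho_l+\sum_{j\le l}\sigma_{j-1}^2\Delta_j .
\]
As $\rho_j\le1$, this also shows that $1<2\sigma_l^2|w|^2$. Since
$\sigma_l^2\le(s_l-1)n_l$, we get
$\sigma_l^2\rho_l\le2\sigma_l^4\Delta_l/b_l\le2n_l^2\Delta_l$. Therefore
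\[
\frac1{n^2|w|^2}\le4\Delta_l+\frac2{n_l^2}\sum_{j\le l}\sigma_{j-1}^2\Delta_j .
\]
By monotonicity of the $s_j$,
$\sum_{j\le l}\sigma_{j-1}^2\le\sum_{r<j\le l}s_rs_j\le n_l^2/2$. So by
(\ref{bands}) the right-hand side has integral at most $45\gamma^2$. Moreover
(\ref{Rm}) and (\ref{Rl}) give $|R|^2\le8/(n|w|)^2+2\Delta_{l+1}$.

Adding the two ranges of frequencies,
$\|Rf\|^2\le(40\cdot9+8\cdot45)\gamma^2<(27\gamma)^2$.
\end{proof}

If $Z_0=\hat Z_0$, then $G_n=\hat G_n$, and (\ref{main}) follows from
Lemma~\ref{read}.

\paragraph{Removal of the random numbers.}
We first show that (\ref{size}) and (\ref{main}) are stable. Replace the
registers by other jointly stationary sequences on the same grids, keeping $X$
and $V$. Suppose that the law of $Z$ on a sufficiently long finite window
changes sufficiently little.

By Lemma~\ref{inherit}, $\|\bar f-V\|\le3\gamma$ in both original processes.
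Hence $\|A_{n_*}-V\|\le4\gamma$ in both, for some $n_*$. The entropy and the
finite-dimensional laws of a fitted chain depend continuously on the law of
$(Z_0,Z_1)$. After the replacement we thus have, in both processes,
$\|A_{n_*}-V\|\le5\gamma$ and $\|A_n-G_n\|\le30\gamma$ for $n<n_*/\gamma$. For
larger $n$, cutting the window into blocks of length $n_*$ gives
$\|A_n-V\|\le6\gamma$. So (\ref{main}) still holds, and $H$ grows by at most one
bit.

Assume now that no history has positive probability. First approximate the
registers, in probability, by functions of finitely many past values of $X$ and
of the vector $\zeta_t$ of random numbers. Then put
$\zeta_t=\mathcal T(X_{t-M},\dots,X_t)$, where $\mathcal T$ is a table with
independent uniform entries. Consider a fixed time window and two independent
copies of $X$. The words looked up in the table are all distinct with
probability tending to one as $M\to\infty$. This is because independent
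histories differ almost surely, and the eventually periodic histories form a
countable set.

Let $E$ be an event involving $X$ and the $\zeta_t$ in the window, with
probability $p$ when the $\zeta_t$ are truly independent. By the previous
paragraph, $\Prob(E\mid\mathcal T)$ has mean tending to $p$ and mean square
tending to $p^2$. So it tends to $p$ in probability. Only finitely many events
matter, and hence some fixed table gives a replacement of the required kind.
This completes the proof of Theorem~\ref{upper}.

\section{Correlation functions}

Let $C_{ij}(t)=\Prob(X_0=i,X_t=j)$ for $t\in\mathbb Z$. Its average over
neighboring lags is
\[
C^{[\ell]}_{ij}(t)=\sum_{|u|<\ell}\frac{\ell-|u|}{\ell^2}\,C_{ij}(t+u).
\]

\begin{corollary}\label{smooth}
For the chain of Theorem~\ref{upper} and all integers $t\ge0$, $\ell\ge1$,
\[
\big|C^{[\ell]}_{ij}(t)-\hat C^{[\ell]}_{ij}(t)\big|\le2\eps\,(1+t/\ell).
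\]
\end{corollary}

\begin{proof}
We have $C^{[\ell]}_{ij}(t)=\E[B A^j_\ell]$, where
$B=[(t+\ell)A^i_{t+\ell}-tA^i_t]/\ell$ is the occupation fraction of an earlier
block. Both factors lie in $[0,1]$. By (\ref{main}) their errors are at most
$\eps(1+2t/\ell)$ and $\eps$.
\end{proof}

With $\ell$ proportional to $t$, that is, at fixed resolution on a logarithmic
time axis, the error is uniform over all lags.

Some averaging is unavoidable in general. For an irrational rotation observed
through two half circles, $C_{11}$ has a Fourier coefficient $1/\pi^2$ at the
rotation frequency. The undamped frequencies of a finite chain are rational
multiples of $2\pi$, so its uniform error is at least $1/\pi^2$. For
correlations that vary slowly in $\log t$, however, a modified chain is
accurate at every single lag.

\begin{corollary}\label{point}
Let $\nu,\delta\in(0,1)$. For every stationary $X$ there is a stationary Markov
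chain, with states labeled by the $K$ symbols and bounded in number by a
function of $K,\nu,\delta$ only, whose correlations satisfy, for all $t\ge0$,
\[
|\tilde C_{ij}(t)-C_{ij}(t)|\le\nu+\max_{(1-\delta)t\le r\le t}|C_{ij}(r)-C_{ij}(t)| .
\]
\end{corollary}

The maximum is at most $\delta$ whenever $C_{ij}$ is convex and nonincreasing on
$t\ge0$. This covers a decay with two exponential rates, of the kind reported
for the jet. It also covers positive sums of any number of decaying
exponentials, and power laws.

\begin{proof}
Put $\beta=\nu\delta/8$. Take $W$ from Theorem~\ref{upper}, with $\eps$ fixed by
$2\eps[1+8/(\nu\beta)]=\nu/4$. Draw $q$ uniformly from $[\beta,2\beta]$, once
for all, and run $W_q=(1-q)W+qI$. The correlation at lag $t$ is $\E\hat C(\tau)$,
where, given $q$, $\tau$ has the binomial law $\mathrm{Bin}(t,1-q)$. Integration
over $q$ gives
\[
\Prob(\tau=r)=\frac{\Prob[\mathrm{Bin}(t+1,1-\beta)>r]-\Prob[\mathrm{Bin}(t+1,1-2\beta)>r]}{\beta(t+1)} .
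\]
This law is unimodal, because the two binomial laws cross once. A shift by $u$
therefore changes it by at most $|u|/[\beta(t+1)]$ in total variation.

Take $\ell=\lceil\nu\beta(t+1)/8\rceil$. Replacing $C$ and $\hat C$ by
$C^{[\ell]}$ and $\hat C^{[\ell]}$ changes each of $\E C(\tau)$ and
$\E\hat C(\tau)$ by at most $\nu/8$. By Corollary~\ref{smooth},
$|\E\hat C(\tau)-\E C(\tau)|\le\nu/2$. By Markov's inequality,
$\Prob[\tau<(1-\delta)t]\le\nu/4$. This proves the claim with $3\nu/4$ in place
of $\nu$, except that $q$ is continuous.

We can restrict $q$ to a finite grid, and include it in the state, if
\[
\frac{d}{dq}W_q^t=\frac{t}{1-q}W_q^{t-1}(I-W_q)
\]
is bounded in terms of $N$ and $\beta$ alone. We use the maximum row-sum norm,
put $Q=W_q-I$, and assume $N\ge2$. By the theorem of Nagy and Zem\'anek (1999)
on Ritt's condition, $\sup_tt\|W_q^{t-1}(I-W_q)\|$ is bounded in terms of the
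supremum of $\|\lambda(\lambda-Q)^{-1}\|$ over $|1+\lambda|>1$.

By the matrix-forest theorem (Chebotarev and Agaev 2002), the entries of
$\lambda\operatorname{adj}(\lambda-Q)$ are polynomials with nonnegative
coefficients. Their row sums equal $\det(\lambda-Q)$. Hence
\[
\|\lambda(\lambda-Q)^{-1}\|\le\prod_\kappa\frac{|\lambda|+|\kappa|}{|\lambda-\kappa|},
\]
where $\kappa$ runs over the eigenvalues of $Q$. These satisfy
$-\operatorname{Re}\kappa\ge|\kappa|\sin(\pi/N)$ (Dmitriev and Dynkin 1946).
They also satisfy $|\kappa+1-q|\le1-q$, whence
$|1+\kappa|^2\le1+2q\operatorname{Re}\kappa$. So $|1+\kappa|\le1-c|\kappa|$ with
$c=\beta\sin(\pi/N)$. It follows that $|\lambda-\kappa|\ge c|\kappa|$, and the
product is at most $(1+2/c)^N$.
\end{proof}

\section{The least possible entropy}

We now prove Theorem~\ref{lower}. The idea is that a Markov chain must store in
its present state the time averages at all well separated scales. These
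averages form a martingale, and we force it to make about $\eps^{-2}$
unpredictable steps. The notation of Section~3 is not used here.

\paragraph{The process.}
Let $L=\lfloor1/(16\eps)\rfloor$, $m=L^2$ and $h=1/(2L)$. For signs
$\omega^1,\dots,\omega^m$ let $M_0,\dots,M_m$ be the walk that starts from
$1/2$, makes the steps $h\omega^j$, and is absorbed at $0$ and $1$. With
independent fair signs, $\Var M_{j-1}\le(j-1)h^2$. So $M_{j-1}$ is absorbed with
probability at most $(j-1)/m$. Otherwise, by parity, it is at distance $h$ from
the set of possible values of $M_j$. Hence
\begin{equation}\label{walk}
\sum_{j=1}^m\mathcal W(M_{j-1},M_j)\ge h\,\frac{m+1}2>\frac L4 .
\end{equation}

For a large integer $R$ put $T_j=R^{3(m+1-j)}$. Let the signs be independent
stationary Markov chains, with $\omega^j_t$ flipping with probability $1/T_j$
per step. Given the signs, let the $X_t$ be independent with means
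$M_m(\omega_t)$. This sequence is mixing.

Let $0\le j\le m$ and $n\in I_j=[RT_{j+1},R^2T_{j+1}]$. The first $j$ signs stay
fixed during $n$ steps, except with probability at most $m/R$. With these signs
fixed, $X_t$ has mean $M_j$ and its covariances have sum $O(T_{j+1})$. Therefore
\begin{equation}\label{plateau}
\sup_{n\in I_j}\mathcal W(A^1_n,M_j)\to0\qquad(R\to\infty).
\end{equation}
Suppose that for every large $R$ some pair $(Z,F)$ achieves accuracy $\eps$ with
$H\le L^2/32$. We derive a contradiction. Below, $o(1)$ refers to the $L^2$ norm
as $R\to\infty$.

\paragraph{The averages are stored in the state.}
Let $\mu$ be the spectral measure of $F(Z_t)$; its mass is at most one. Split
the frequencies with $1/|\theta|\in I_j$ into $\lfloor\sqrt{\log R}\rfloor$
bands of equal logarithmic width, and take the lightest. This gives integers
$t_j\in I_j$ and a number $\lambda\to\infty$ such that
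\[
\mu\{1/(\lambda t_j)\le|\theta|\le\lambda/t_j\}\to0 .
\]
Let $F_j$ be the spectral component of $F(Z_0)$ in $|\theta|<\lambda/t_j$. Let
$Y_j$ and $Y_j^+$ be the averages of $F(Z_t)$ over the $t_j$ steps before and
after time $0$. Their transfer functions tend to $1$ below the light band and
to $0$ above it. So both averages equal $F_j+o(1)$.

Given $Z_0$, the variables $Y_j$ and $Y_j^+$ are independent. Consequently
\[
\E\Var(Y_j\mid Z_0)\le\|Y_j-Y_j^+\|^2\to0 .
\]
Thus $(Y_0,\dots,Y_m)$ is a function of $Z_0$ up to $o(1)$. Along a subsequence
it converges in law to a vector $Y^*\in[0,1]^{m+1}$. Shannon entropy is lower
semicontinuous under convergence in law, being a supremum over finite
partitions into continuity sets. So $Y^*$ is discrete and
\begin{equation}\label{Hstar}
H(Y^*)\le L^2/32 .
\end{equation}

\paragraph{They form a martingale.}
Let $\psi$ be a fixed Lipschitz function of $(Y_0,\dots,Y_{j-1})$. Under a time
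shift by one step it changes by $O(1/t_{j-1})$. Its spectral component in
$|\theta|\ge\lambda/t_{j-1}$ therefore has norm $O(1/\lambda)$. The spectrum of
$F_j-F_{j-1}$ lies in this set, so $\E[(Y_j-Y_{j-1})\psi]\to0$. Hence $Y^*$ is a
martingale.

Let $J_j=Y^*_j-Y^*_{j-1}$. Then $\sum_j\|J_j\|^2\le1/4$. By (\ref{plateau}) we
have $\mathcal W(Y_j^*,M_j)\le\eps$, and (\ref{walk}) gives
\[
\sum_j\E|J_j|>L/4-2\eps m\ge L/8 .
\]

\paragraph{The entropy of the martingale.}
We use an elementary inequality between variation and entropy; see Neyman
(2013) for a related one. Let $\sigma_j=\pm1$ be the sign of $J_j$, with
$\sigma_j=1$ if $J_j=0$. Let $\sigma'_j$ be its best prediction from
$Y^*_0,\dots,Y^*_{j-1}$, and let $p_j$ be the probability of error. By the
martingale property,
\[
\E|J_j|=\E[J_j(\sigma_j-\sigma_j')]\le2\|J_j\|\sqrt{p_j}.
\]
A binary variable with probabilities $p$ and $1-p$ has entropy at least
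$2\min(p,1-p)$ bits. So the conditional entropy of $Y_j^*$ given its
predecessors is at least $2p_j$. Summing over the $j$ with $\|J_j\|>0$ and using
the Cauchy--Schwarz inequality,
\[
H(Y^*)\ge\sum_j\frac{(\E|J_j|)^2}{2\|J_j\|^2}
\ge\frac{\big(\sum_j\E|J_j|\big)^2}{2\sum_j\|J_j\|^2}>\frac{L^2}{32}.
\]
This contradicts (\ref{Hstar}) and proves Theorem~\ref{lower}.

\section{Conclusions}

The observation of Lacorata et al.\ (2001), that suitable states let a first
order chain carry long-time memory, holds for every stationary symbolic process
and at any prescribed accuracy, in the sense of Theorem~\ref{upper} and
Corollary~\ref{smooth}. At fixed accuracy, additional characteristic times
cannot make the required number of states grow without limit. For a fixed
alphabet, the worst-case entropy is exactly of order $\eps^{-2}$. The logarithm
of the number of states is determined up to a factor $\log(1/\eps)$, which we
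have not been able to remove.

The errors considered here are absolute, so they do not control correlation
tails below the chosen accuracy, or the effective diffusivity. The transition
probabilities are taken as exact, and the constants are large. For a particular
flow with few relevant scales, a much smaller partition may well be adequate.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aristoff, D., M. Johnson and D. Perez, 2023: Arbitrarily accurate,
nonparametric coarse graining with Markov renewal processes and the
Mori--Zwanzig formulation. arXiv:2305.20083.

Aristoff, D., R. J. Webber and D. M. Zuckerman, 2026: Markov state models
revisited: principles and algorithms for unbiased observables. arXiv:2607.19452.

Aznagulov, M., 2026: How many states does an exact relaxation model need?
arXiv:2611.27406.

Benna, M. K., and S. Fusi, 2016: Computational principles of synaptic memory
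consolidation. \emph{Nature Neurosci.} 19, 1697.

Brunick, G., and S. Shreve, 2013: Mimicking an It\^o process by a solution of a
stochastic differential equation. \emph{Ann. Appl. Probab.} 23, 1584.

Cencini, M., G. Lacorata, A. Vulpiani and E. Zambianchi, 1999: Mixing in a
meandering jet: a Markovian approximation. \emph{J. Phys. Oceanogr.} 29, 2578.

Chebotarev, P., and R. Agaev, 2002: Forest matrices around the Laplacian
matrix. \emph{Linear Algebra Appl.} 356, 253.

Cover, T. M., and J. A. Thomas, 2006: \emph{Elements of Information Theory},
2nd ed. Wiley.

de Vries, B., and J. C. Principe, 1992: The gamma model: a new neural model for
temporal processing. \emph{Neural Networks} 5, 565.

Dmitriev, N., and E. Dynkin, 1946: On characteristic roots of stochastic
matrices. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 10, 167.

Fornace, M., and M. Lindsey, 2025: An approximation theory for Markov chain
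compression. arXiv:2506.22918.

Frieze, A., and R. Kannan, 1999: Quick approximation to matrices and
applications. \emph{Combinatorica} 19, 175.

Jones, R. L., I. V. Ostrovskii and J. M. Rosenblatt, 1996: Square functions in
ergodic theory. \emph{Ergodic Theory Dynam. Systems} 16, 267.

Lacorata, G., R. A. Pasmanter and A. Vulpiani, 2001: Markov-chain approach to a
process with long-time memory. arXiv:nlin/0110010.

MacDonald, N., 1978: \emph{Time Lags in Biological Models}. Springer.

Marzen, S. E., and J. P. Crutchfield, 2017: Nearly maximally predictive
features and their dimensions. \emph{Phys. Rev. E} 95, 051301.

Nagy, B., and J. Zem\'anek, 1999: A resolvent condition implying power
boundedness. \emph{Studia Math.} 134, 143.

Neyman, A., 2013: The maximal variation of martingales of probabilities and
repeated games with incomplete information. \emph{J. Theoret. Probab.} 26, 557.

Propp, J. G., and D. B. Wilson, 1996: Exact sampling with coupled Markov chains
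and applications to statistical mechanics. \emph{Random Struct. Algorithms} 9,
223.

Rosenberg, D., E. Solan and N. Vieille, 2004: Approximating a sequence of
observations by a simple process. \emph{Ann. Statist.} 32, 2742.

Sarich, M., F. No\'e and C. Sch\"utte, 2010: On the approximation quality of
Markov state models. \emph{Multiscale Model. Simul.} 8, 1154.

Su\'arez, E., J. L. Adelman and D. M. Zuckerman, 2016: Accurate estimation of
protein folding and unfolding times: beyond Markov state models. \emph{J. Chem.
Theory Comput.} 12, 3473.

\endgroup
\end{document}
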